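\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that $\Delta-1$ Slopes are Universal\\ for 1-Bend Planar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angelini, Bekos, Liotta, and Montecchiani proved that every planar graph of maximum degree $\Delta\geq 4$ has a planar drawing with at most one bend per edge on $\Delta-1$ equispaced slopes, and hence with angular resolution at least $\frac{\pi}{\Delta-1}$. They later showed that any $\Delta-1$ slopes can be used. We give a short, self-contained proof of both statements. The original proof draws triconnected graphs along a canonical order, stretching the drawing as it grows, and then extends this construction over an SPQR-tree. Ours draws a biconnected graph in one top-down sweep with two operations, and it moves what has already been drawn only by arbitrarily small amounts. The graph theory it relies on is Menger's theorem and the decomposition into blocks.
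\end{abstract}

\section{Introduction}

A polyline drawing of a planar graph is easier to read when its edges have few bends, its segments have few distinct slopes, and the angles at its vertices are large. For graphs of maximum degree $\Delta$, at least $\lceil\Delta/2\rceil$ slopes are needed however many bends are allowed. Keszegh, Pach, and P\'alv\"olgyi~\cite{KPP}, building on Biedl and Kant~\cite{BK}, attained this bound for $\Delta\geq5$ with two bends per edge. With one bend per edge, they showed that $2\Delta$ slopes suffice and that $\frac34(\Delta-1)$ may be necessary. Knauer and Walczak~\cite{KW} lowered the upper bound to $\frac32(\Delta-1)$.

The best known upper bound is $\Delta-1$, due to Angelini, Bekos, Liotta, and Montecchiani~\cite{ABLM17}. Their set of slopes is \emph{universal}, meaning that it depends on $\Delta$ but not on the graph. In this paper we give a new proof of their result, in the following form.

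\begin{theorem}\label{th:main}
Let $\Delta\geq4$ and let $S$ be any set of $\Delta-1$ slopes. Every planar graph of maximum degree at most $\Delta$ has a planar drawing in which (i)~no edge has more than one bend; (ii)~all segments have slopes in $S$; and (iii)~if $S$ is equispaced, any two segments that meet at a vertex or at a bend form an angle of at least $\frac{\pi}{\Delta-1}$.
\end{theorem}

The equispaced case is Theorem~1 of~\cite{ABLM17}, and the extension to arbitrary slopes appears in the journal version~\cite{ABLM19}. Thus only the proof is new. We do not reprove the linear running time that accompanies the theorem in~\cite{ABLM17}.

The proof in~\cite{ABLM17} has three layers. A triconnected graph is drawn bottom-up along a canonical order, and the drawing is repeatedly cut and stretched so that the rays of old and new vertices meet. A biconnected graph is drawn by a case analysis over its SPQR-tree, whose rigid nodes require a second and more elaborate version of the triconnected algorithm. Finally, the blocks are glued at the cutvertices. We keep the last layer and replace the first two by a single sweep, based on two ideas.

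The first idea is to draw from the top down, at ever smaller scales. The vertices being processed wait on the $x$-axis, and we complete some of them by lifting them to a tiny height. Planarity then has to be checked only in a thin strip, and nothing is stretched.

The second idea replaces triconnectivity. With $\Delta-1$ slopes a vertex has $\Delta-2$ rays pointing up and $\Delta-2$ pointing down, which is enough as long as it also uses both of its horizontal rays. We ensure this by a local rule. A waiting vertex that would lose its last waiting neighbor on one side is lifted together with that neighbor. A vertex that never has a neighbor on that side uses instead the edge that brought it to the axis. Separation pairs need no treatment.

\paragraph{Related work.}
Several ingredients come from~\cite{ABLM17}: the shapes of the edges, the way a vertex is attached to a stack of horizontal segments, and the V-shaped edge that closes the drawing. Gluing small copies of blocks into consecutive free rays is done both there and in~\cite{KPP}. Removing a vertex that lies inside an innermost chord is the classical way to obtain the canonical order of de Fraysseix, Pach, and Pollack~\cite{FPP}, and removing a whole path at once goes back to Kant~\cite{Kant}. Our left, right, and parent edges follow the pattern of Schnyder's three trees~\cite{Schnyder}. Other relatives of canonical orders for graphs that are not triconnected appear in~\cite{CLL,Gronemann,GM,HS}; we use none of these results.

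The stretching technique of~\cite{ABLM17} has been adapted to upward drawings with $\Delta$ slopes~\cite{BDDLM} and to drawings of polynomial area with a larger number of slopes~\cite{BKKP}. We are not aware of an earlier proof of Theorem~\ref{th:main} that avoids the decomposition into triconnected components.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:bic} presents the sweep and draws biconnected graphs. Section~\ref{sec:general} deduces Theorem~\ref{th:main}, and Section~\ref{sec:concl} closes with open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A graph is \emph{biconnected} if it is connected, has at least three vertices, and has no cutvertex. The \emph{blocks} of a connected graph are its bridges and its maximal biconnected subgraphs. We use two textbook facts (see, e.g.,~\cite[Chapter~3]{Diestel}).
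\begin{enumerate}[{F.}1]
\item\label{f:menger} If $e$ is an edge of a biconnected graph and $X$ is a set of at least two vertices, then $e$ lies on a path that has its two ends, and no other vertex, in $X$. (Menger's theorem gives two disjoint paths from the ends of $e$ to $X$.)
\item\label{f:blocks} A connected graph can be built from one vertex by adding its blocks one at a time, so that each block shares exactly one vertex with the graph built before it.
\end{enumerate}

A \emph{slope} is the direction of a line, and a set $S$ of slopes is \emph{equispaced} if consecutive slopes differ by an angle of $\pi/|S|$. A \emph{1-bend planar drawing on $S$} represents the vertices by distinct points and the edges by simple arcs made of at most two segments with slopes in $S$. No edge passes through a vertex, and two edges meet only at a common endpoint.

From now on $\Delta\geq4$ and $|S|=\Delta-1$. The \emph{rays} of a point are the $2\Delta-2$ half-lines that start at it and have a slope in $S$; they are ordered cyclically. A ray of a vertex is \emph{free} if no edge leaves the vertex along it. When $S$ contains the horizontal slope, a point has a left and a right \emph{horizontal} ray, $\Delta-2$ \emph{top} rays, and $\Delta-2$ \emph{bottom} rays. We order the top rays from left to right, and likewise the bottom rays.

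\section{Biconnected Planar Graphs}\label{sec:bic}

Let $G$ be a biconnected planar graph of maximum degree at most $\Delta$, let $(s,t)$ be an edge of $G$, and suppose that $S$ contains the horizontal slope. We first describe a combinatorial sweep of $G$. We then use it to assign rays to the edges, and we run it again to produce the drawing.

\runin{The sweep.} At any time each vertex is \emph{hidden}, on the \emph{front}, or \emph{finished}. The front is a left-to-right sequence $s=u_0,u_1,\dots,u_k=t$, whose \emph{inner} vertices are $u_1,\dots,u_{k-1}$. Initially the front is $s,t$ and all other vertices are hidden. The words \emph{neighbor} and \emph{adjacent} always refer to $G$. A \emph{run} is a nonempty interval $R$ of inner vertices such that:
\begin{enumerate}[{R.}1]
\item\label{r:front} each vertex of $R$ is adjacent to its predecessor or its successor on the front (or both), and to no other vertex of the front;
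\item\label{r:hidden} no hidden vertex has two neighbors in $R$.
\end{enumerate}
The sweep has two operations.
\begin{description}
\item[Expose.] Take a path between two consecutive vertices of the front that has internal vertices, all of them hidden. Insert these, in order, between its ends.
\item[Lift.] Take a run $R$. Declare each $v\in R$ finished and replace it on the front by its hidden neighbors, in a suitable order. These are the \emph{children} of $v$.
\end{description}
When $v$ is lifted, its edges to its predecessor and to its successor, if they exist, become its \emph{left edge} and its \emph{right edge}. If the other end $u$ of such an edge is not in $R$, the edge also becomes a \emph{leg} of $u$: a \emph{left leg} if $v$ precedes $u$, and a \emph{right leg} otherwise. The edge from $v$ to a child $z$ becomes the \emph{parent edge} of $z$.

Let $H$ be the graph obtained from $G$ by deleting the finished vertices and the edge $(s,t)$. We maintain three invariants.
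\begin{enumerate}[{I.}1]
\item\label{i:sep} No finished vertex is adjacent to a hidden vertex.
\item\label{i:plane} $H$ has a planar drawing, with arbitrary curves, in the half-plane $y\leq0$ that meets the $x$-axis exactly at the vertices of the front, in their order.
\item\label{i:sides} An inner vertex with no neighbor to its left on the front has a parent edge and no left leg. The same holds with right in place of left.
\end{enumerate}
They hold initially; for I.\ref{i:plane}, draw $G$ with $(s,t)$ on the axis and everything else below it. Note that every edge from a finished vertex to a vertex $u$ of the front is either a leg of $u$ or the unique parent edge of $u$.

\begin{lemma}\label{le:sweep}
If I.\ref{i:sep}--I.\ref{i:sides} hold and some vertex other than $s$ and $t$ is not finished, then one of the two operations can be applied so that I.\ref{i:sep}--I.\ref{i:sides} still hold.
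\end{lemma}

\begin{proof}
Fix a drawing of $H$ as in I.\ref{i:plane}. An \emph{arch} is a path of $H$ that has its two ends, and no other vertex, on the front. Its \emph{region} is the closed disk bounded by the arch and the axis. An arch is \emph{empty} if its ends are consecutive on the front and the interior of its region is disjoint from $H$. We begin with two observations.

\smallskip
(a) \emph{Every unfinished vertex $v\neq s,t$ lies on an arch.} First, $v$ has an edge $e$ in $H$. This follows from I.\ref{i:sep} if $v$ is hidden. If $v$ is an inner vertex with no edge in $H$, then by I.\ref{i:sides} its only edge in $G$ is its parent edge, which contradicts biconnectivity. Now apply F.\ref{f:menger} to $e$, with $X$ the front. By I.\ref{i:sep} the resulting path avoids the finished vertices, so it is an arch.

\smallskip
(b) \emph{The region of every arch contains an empty arch.} Among the arches in this region, let $A$ have an inclusion-minimal region. Suppose that an edge $e$ runs through the interior of the region of $A$. Apply F.\ref{f:menger} to $e$, with $X$ the union of the front and the vertices of $A$. The resulting path lies in $H$ by I.\ref{i:sep}, and it stays in the region of $A$ by planarity. Extending it along $A$ at each end that is hidden, we obtain an arch with a smaller region, a contradiction. So there is no such edge. By (a), there is then no vertex in the interior of the region, nor on the axis between the ends of $A$. Hence $A$ is empty.

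\smallskip
Suppose first that some empty arch has a hidden vertex. We expose this arch. Pulling its internal vertices up to the axis through its region restores I.\ref{i:plane}. Each of them has neighbors on both sides on the new front, so I.\ref{i:sides} holds, and I.\ref{i:sep} is unaffected.

Suppose now that every empty arch is a single edge. By (a) and (b) there is one, and it is not $(s,t)$, so $k\geq2$. Choose adjacent vertices $u_i,u_j$ with $j-i\geq2$ as small as possible; such a pair exists because $s$ and $t$ are adjacent. Let $M=\{u_{i+1},\dots,u_{j-1}\}$. An arch with one end in $M$ has its other end among $u_i,\dots,u_j$. This is trivial if $(u_i,u_j)=(s,t)$, and otherwise it holds because the arch cannot cross the edge $(u_i,u_j)$ of $H$.

This has two consequences. By the minimality of $j-i$, a vertex of $M$ has no neighbor on the front other than its predecessor and its successor. Also, by (a) and (b) applied to $u_{i+1}$, there is an edge $(u_l,u_{l+1})$ with $i\leq l<j$. At least one end of this edge is in $M$, and that end is a run by itself. We choose an inclusion-maximal run $R\subseteq M$ and lift it.

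Invariant I.\ref{i:sep} clearly persists. By R.\ref{r:hidden}, each child is joined to $R$ by exactly one edge. To restore I.\ref{i:plane}, delete $R$ and pull each child up along this edge to a point of the axis near its parent. This determines the order of the children.

The children satisfy I.\ref{i:sides}, since they have a parent edge and no legs. Any other inner vertex $u$ can violate I.\ref{i:sides} only if it is adjacent to $R$. By R.\ref{r:front} and symmetry, we may assume that $u$ immediately follows $R$, and we must show that $u$ still has a neighbor to its left. If $u=u_j$, then $u_i$ is such a neighbor. Otherwise $u\in M$, and $R\cup\{u\}$ satisfies R.\ref{r:front}. By maximality it violates R.\ref{r:hidden}, so $u$ and a vertex of $R$ had a common hidden neighbor. That neighbor is now on the front, to the left of $u$.
\end{proof}

Every operation exposes or finishes at least one vertex. Lemma~\ref{le:sweep} therefore gives a sequence of operations after which all vertices other than $s$ and $t$ are finished. We fix such a sequence.

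\runin{Assigning the rays.} Let $v\neq s,t$. We apply R.\ref{r:front} and I.\ref{i:sides} at the moment when $v$ is lifted. They show that $v$ has a left edge or a right edge, and that if one of the two is missing, then $v$ has a parent edge and no leg on that side.

We assign the left horizontal ray of $v$ to its left edge, and the right horizontal ray to its right edge. If one of these edges is missing, its ray goes to the parent edge, which we then call the \emph{hook} of $v$. Thus:
\begin{equation}\label{eq:hook}
\text{$v$ has neither an edge of its own (left or right) nor a leg on the side of its hook.}\tag{$*$}
\end{equation}
The two horizontal rays serve two distinct edges, so at most $\Delta-2$ edges of $v$ remain, and there is room for the following assignment. The edges to the children of $v$ receive the leftmost bottom rays, in the order of the children on the front. The other edges receive distinct top rays, in this left-to-right order: the left legs from the newest to the oldest, the parent edge if there is one and it is not a hook, and the right legs from the oldest to the newest.

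\runin{The drawing.} We now repeat the sweep. For the moment we regard $s$ and $t$ as lying infinitely far to the left and to the right. We maintain a crossing-free drawing of the inner vertices, the finished vertices, and all edges with a finished end, with the following properties.
\begin{enumerate}[{D.}1]
\item\label{d:edges} The legs of $s$ and of $t$ are horizontal half-lines, directed to the left and to the right, respectively. Every other edge has at most one bend and uses the assigned ray at each end.
\item\label{d:axis} The inner vertices lie on the $x$-axis, in their order. Apart from these vertices and the horizontal segments of their hooks, the drawing lies strictly above the axis.
\end{enumerate}
The initial drawing is empty.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85,
  wait/.style={circle,draw,fill=white,inner sep=1.6pt},
  done/.style={circle,draw,fill=black,inner sep=1.6pt}]
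\begin{scope}
  \fill[black!8] (-.2,0) rectangle (7.2,1);
  \draw[gray] (-.2,0)--(7.2,0);
  \draw[thick] (.8,0)--(-.05,1.7);
  \draw[thick] (2.6,0)--(3.45,1.7);
  \draw[thick] (5,0)--(6.2,0)--(7.05,1.7);
  \node[wait,label=below:$u$] at (.8,0) {};
  \node[wait,label=below:$v$] at (2.6,0) {};
  \node[wait,label=below:$w$] at (5,0) {};
  \node at (3.5,-1) {(a)};
\end{scope}
\begin{scope}[xshift=8.4cm]
  \fill[black!8] (-.2,0) rectangle (7.2,1);
  \draw[gray] (-.2,0)--(7.2,0);
  \draw[thick] (.8,0)--(-.05,1.7);
  \draw[thick] (3.1,1)--(3.45,1.7);
  \draw[thick] (5,1)--(6.7,1)--(7.05,1.7);
  \draw[thick,blue] (.8,0)--(1.3,1)--(5,1);
  \draw[thick,red] (3.1,1)--(2.6,0)--(3.05,0);
  \draw[thick,red] (5,1)--(4.5,0);
  \draw[thick,red] (5,1)--(5.35,.3)--(5.2,0);
  \node[wait,label=below:$u$] at (.8,0) {};
  \node[done,label=above left:$v$] at (3.1,1) {};
  \node[done,label=above:$w$] at (5,1) {};
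  \node[wait] at (3.05,0) {};
  \node[wait] at (4.5,0) {};
  \node[wait] at (5.2,0) {};
  \node at (3.5,-1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The strip $0\leq y\leq\eps$ (a) before and (b) after lifting the run $v,w$. Vertex $w$ has a hook on its right, and the child of $v$ gets a hook on its left. The edge $(u,v)$ becomes a right leg of $u$.}
\label{fig:lift}
\end{figure}

\begin{lemma}\label{le:draw}
After each operation of the sweep, the drawing can be updated so that it is crossing-free and satisfies D.\ref{d:edges} and D.\ref{d:axis}.
\end{lemma}

\begin{proof}
Each inner vertex $v$ occupies a closed interval $J_v$ of the axis, which is either the point $v$ or the horizontal segment of its hook. These intervals are disjoint. Newly exposed vertices have no finished neighbors, so we simply place them in the appropriate gap between the intervals.

Now let a run $R$ be lifted; see Fig.~\ref{fig:lift}. Take $\eps>0$ sufficiently small. By D.\ref{d:axis}, the part of the drawing in the strip $0\leq y\leq\eps$ splits into one \emph{tuft} for each inner vertex $v$. The tuft consists of $v$, initial pieces of some top rays of $v$, and, if $v$ has a hook, the segment $J_v$ with a piece of the other segment of the hook. It lies within distance $O(\eps)$ of $J_v$, so the tufts are well separated and appear in the order of the front. We proceed in three steps.

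\smallskip
\emph{Raising the run.} Move each $v\in R$ to height $\eps$. If $v$ has a parent edge on a top ray, move $v$ along this edge, which merely shortens it; otherwise move $v$ vertically. Every other edge drawn at $v$ is a leg or a hook, so it consists of one horizontal and one non-horizontal segment. It can therefore follow $v$ with the same rays, its bend moving by $O(\eps)$. No crossing arises, because disjoint segments stay disjoint for small $\eps$ and segments with a common end keep their directions. All that remains of the tuft of $v$ is $v$ itself and possibly the horizontal segment of its hook, now on the line $y=\eps$.

\smallskip
\emph{Left and right edges.} Let $(u,v)$ be the left edge of some $v\in R$; right edges are symmetric. Starting at $v$, go left along the line $y=\eps$. If $u\in R$, stop at $u$. If $u=s$, continue forever. Otherwise, bend on the top ray of $u$ assigned to the edge and follow this ray down to $u$. No tuft lies between those of $u$ and $v$, and by~\eqref{eq:hook} neither vertex has a hook on the side facing the other. In the last case the edge is the newest right leg of $u$, so its ray lies to the right of all top rays of $u$ used so far. If $u$ has a hook on its left, then the bend of this hook is at a distance from $u$ that does not depend on $\eps$. Hence the new edge crosses nothing.

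\smallskip
\emph{Children.} From each $v\in R$, follow the bottom rays assigned to its children down to the axis. These segments lie within distance $O(\eps)$ of $v$, where the strip is now empty below height $\eps$. They reach the axis at distinct points, in the order of the new front. Choose tiny disjoint disks around these points, and complete the parent edge of each child $z$ inside its disk. If the edge is a hook, bend it on the axis and add a short horizontal segment in the required direction, ending at $z$. Otherwise, bend it just above the axis so that it becomes parallel to the top ray assigned to it at $z$, unless it already is, and place $z$ where it meets the axis.

All edges with a finished end are now drawn, and D.\ref{d:edges} and D.\ref{d:axis} hold.
\end{proof}

When the sweep ends, it remains to place $s$ and $t$. We do this in the proof of the following theorem, which also records what is needed to glue blocks. Here $S$ need not contain the horizontal slope.

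\begin{theorem}\label{th:bic}
Let $G$ be a single edge or a biconnected planar graph of maximum degree at most $\Delta$, and let $s$ be a vertex of degree $d$. Let $r_0,r_1,\dots,r_{d+1}$ be rays of a point $p$ that are consecutive in counterclockwise order. Then $G$ has a 1-bend planar drawing on $S$, with $s$ at $p$, such that:
\begin{enumerate}[(a)]
\item\label{t:sector} $s$ uses the rays $r_1,\dots,r_d$, and the drawing lies, apart from $s$, in the open sector that extends counterclockwise from $r_0$ to $r_{d+1}$;
\item\label{t:free} every vertex $v$ has $\Delta-\deg(v)$ consecutive free rays.
\end{enumerate}
\end{theorem}

\begin{proof}
The rays $r_0,\dots,r_{d+1}$ are distinct, since $d+2\leq2\Delta-2$. A single edge is drawn along $r_1$. So let $G$ be biconnected, and hence $d\geq2$. Choose coordinates in which $r_2$ is the right horizontal ray. Then $r_1$ is the rightmost bottom ray, and $r_3,\dots,r_d$ are the $d-2\leq\Delta-2$ rightmost top rays. We may ignore the position of $p$, as the drawing can be translated at the end.

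Let $t$ be a neighbor of $s$, and apply Lemmas~\ref{le:sweep} and~\ref{le:draw}. We obtain a drawing above the axis that is contained in a rectangle $Q$, except for $d-1\geq1$ half-lines going left and $\deg(t)-1\geq1$ half-lines going right.

Place $s$ on the lowest left half-line, far to the left of $Q$, and end this half-line at $s$. For $m=2,\dots,d-1$, cut the $m$-th lowest left half-line where it meets $r_{m+1}$, and continue it along that ray down to $s$. The new segment passes to the left of the bends of the lower edges, so it crosses none of them. Place and connect $t$ symmetrically, far to the right of $Q$. Finally, draw $(s,t)$ along the rightmost bottom ray of $s$ and the leftmost bottom ray of $t$. If $s$ and $t$ are far enough from $Q$, these rays cross the axis to the left and to the right of $Q$, respectively. They converge because $\Delta-2\geq2$, so they meet below the axis. This gives a 1-bend planar drawing of $G$ on $S$.

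For~(\ref{t:sector}), fix $t$ first, and enlarge $Q$ to contain $t$ and its legs. Then take $s$ so far to the left that $Q$ lies in the open sector between $r_1$ and $r_3$. Every segment not contained in $Q$ is of one of three kinds. It lies on one of $r_1,\dots,r_d$; or it runs horizontally to the right from one of $r_3,\dots,r_d$; or it joins a point of $r_1$ to $t$. All such segments lie in the required sector, apart from the point $s$.

For~(\ref{t:free}), a vertex $v\neq s,t$ uses both horizontal rays. It therefore uses at most $\deg(v)-2$ bottom rays, and these are the leftmost ones. The other bottom rays, at least $\Delta-\deg(v)$ of them, are free and consecutive. Each of $s$ and $t$ uses consecutive rays, so all of its free rays are consecutive.
\end{proof}

\section{General Planar Graphs}\label{sec:general}

We can now prove Theorem~\ref{th:main}. Different components can be drawn side by side, so let $G$ be a connected planar graph of maximum degree at most $\Delta$. We build $G$ block by block as in F.\ref{f:blocks}. We maintain a 1-bend planar drawing on $S$ of the current graph $G'$ in which every vertex $v$ has $\Delta-\deg_{G'}(v)$ consecutive free rays. This is trivial when $G'$ is one vertex.

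Let $B$ be the next block, let $c$ be the vertex it shares with $G'$, and let $d=\deg_B(c)$. Since $d\leq\Delta-\deg_{G'}(c)$, we can let $r_1,\dots,r_d$ be the first $d$ of the consecutive free rays of $c$, in counterclockwise order. Let $r_0$ and $r_{d+1}$ be the rays just before and just after them. In a small disk around $c$, the current drawing avoids the open sector from $r_0$ to $r_{d+1}$. Draw $B$ by Theorem~\ref{th:bic} with $s=c$, and shrink this drawing towards $c$ until it fits in the disk. This preserves slopes and, by part~(\ref{t:sector}), creates no crossing. Vertex $c$ keeps $\Delta-\deg_{G'}(c)-d$ consecutive free rays, and the new vertices have enough by part~(\ref{t:free}).

The final drawing satisfies (i) and (ii). Two segments that meet at a vertex or at a bend lie on distinct rays of that point. If $S$ is equispaced, distinct rays form an angle of at least $\frac{\pi}{\Delta-1}$, which gives (iii). This proves Theorem~\ref{th:main}.\qed

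\section{Conclusions and Open Problems}\label{sec:concl}

We have shown that the universality of $\Delta-1$ slopes follows from one sweep of each block, without canonical orders, SPQR-trees, or stretching. The slopes are counted through a single fact: every vertex of a biconnected block, except the two ends of one edge, uses both of its horizontal rays.

We close with three questions. (i)~Can the sweep be implemented as simply as it is described while matching the linear running time of~\cite{ABLM17}? (ii)~The optimal number of slopes is still known only to lie between $\frac34(\Delta-1)$ and $\Delta-1$. Our drawings reserve $\Delta-2$ top rays and $\Delta-2$ bottom rays for at most $\Delta-2$ edges; can a different sweep balance the two and save slopes? (iii)~Our heights shrink at every lift, so the proof gives no polynomial bound on the area. Such bounds are known with more slopes~\cite{BKKP}; is one possible with $\Delta-1$?

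\end{document}
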